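\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\mathcal H^{1,p}_{f_0}}
\newcommand{\HW}{\overline{\mathcal H^{1,p}_{f_0}}^{\,w}}
\newcommand{\half}{\lfloor n/2\rfloor}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1. #2.}\ }

\title[The exact range of exponents]{Lower semicontinuity on weak limits of Sobolev homeomorphisms: the exact range of exponents}
\author{Claude}
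\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campbell, Dole\v zalov\'a and Hencl proved that Neohookean energies are lower semicontinuous on the class of weak limits of $W^{1,p}$ homeomorphisms if $p>\half$. We show that for $p>1$ their theorem holds in exactly one more case, namely $n=4$, $p=2$. Along the way we prove that the Jacobian of a $W^{1,2}$ homeomorphism in $\R^4$ cannot change sign. In all remaining cases, including $p=\half$ for $n\geq5$, we construct bi-Lipschitz homeomorphisms of bounded energy that converge weakly to a fold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^n$ be a bounded domain, the reference configuration of an elastic body. We ask for which $p$ the direct method of the Calculus of Variations applies to the Neohookean energy
$$
E(f)=\int_\Omega\bigl(|Df|^p+\varphi(J_f)\bigr)\,dx .
$$
We call $\varphi$ \emph{admissible} if it is positive and convex on $(0,\infty)$ and
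$$
\lim_{t\to0^+}\varphi(t)=\infty,\qquad \lim_{t\to\infty}\frac{\varphi(t)}t=\infty .
$$
As usual, $\varphi=+\infty$ on $(-\infty,0]$.

Since the work of Ball \cite{Ball}, lower semicontinuity of such energies has been derived from weak continuity of the Jacobian. The $(INV)$ condition of M\"uller and Spector \cite{MS} gives a theory for $p>n-1$, and Conti and De Lellis \cite{CDL} studied the case $p=n-1$. For $p<n-1$ an example of Mal\'y \cite{M} shows that the Jacobian is not weakly continuous even along diffeomorphisms.

Campbell, Dole\v zalov\'a and Hencl \cite{CDH} found that injectivity, fixed boundary values and a bound on $E$ together allow much smaller $p$. Their setting is the following. Let $f_0\in W^{1,p}(\Omega,\R^n)$ be a homeomorphism of $\overline\Omega$ into $\R^n$ with $E(f_0)<\infty$ that satisfies the Lusin $(N)$ condition, i.e.\ maps null subsets of $\Omega$ to null sets. Let $\HH$ be the set of homeomorphisms $f\colon\overline\Omega\to\R^n$ in $W^{1,p}(\Omega,\R^n)$ that satisfy $(N)$ and agree with $f_0$ on $\partial\Omega$. For a fixed $C_0>E(f_0)$ put
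$$
\HW=\bigl\{f:\ f_k\rightharpoonup f\text{ in }W^{1,p}\text{ for some }f_k\in\HH\text{ with }E(f_k)\le C_0\bigr\}.
$$
By \cite[Theorem 1.1]{CDH}, $E$ is weakly lower semicontinuous on this class and attains its minimum there if $p>\half$ and $|f_0(\partial\Omega)|=0$. Our main result identifies all exponents for which this is true.

\begin{thm}\label{main}
Let $n\ge2$, $1<p<\infty$, and let $\Omega\subseteq\R^n$ be a bounded domain. The following are equivalent.
\begin{enumerate}
\item[(i)] For all admissible $\varphi$ and all $f_0$, $C_0$ as above, $E$ is weakly lower semicontinuous on $\HW$.
\item[(ii)] Either $p>\half$, or $n=4$ and $p=2$.
\end{enumerate}
If \textup{(ii)} holds, then $\HW$ is weakly compact, its elements are injective a.e., the map $f\mapsto J_f\in L^1(\Omega)$ is weakly continuous on it, and $E$ attains its minimum on it. If $p<\half$, then lower semicontinuity fails for every admissible $\varphi$, with $f_0=\id$ and $C_0$ large.
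\end{thm}

The number $\half$ comes from the linking number. Hencl and Mal\'y \cite{HM} used linked spheres to show that the Jacobian of a $W^{1,p}$ homeomorphism does not change sign if $p>\half$, answering a question of Haj\l asz. In the same range Hencl and Onninen \cite{HO} proved that weak limits keep the orientation, and Bouchala, Hencl and Zhu \cite{BHZ} proved that they are injective a.e.\ if $J_f>0$ a.e. For $p<\half$ the Jacobian of a homeomorphism can change sign \cite{HV,CHT}. For $p=\half$, $n\geq4$, the problem was solved only under additional assumptions, for instance on the inverse; see Goldstein and Haj\l asz \cite{GH} and the recent account of Petr \cite{P}, who treats weak* limits in $BV$ for $n\leq3$. We settle this borderline case in dimension four.

\begin{thm}\label{four}
Let $\Omega\subseteq\R^4$ be a domain and let $f_k\in W^{1,2}(\Omega,\R^4)$ be sense-preserving homeomorphisms with $f_k\rightharpoonup f$ in $W^{1,2}$. Then $J_f\ge0$ a.e., and $f$ is injective on a subset of full measure of $\{J_f>0\}$. In particular, the Jacobian of a homeomorphism in $W^{1,2}_{\rm loc}(\Omega,\R^4)$ does not change sign.
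\end{thm}

At this exponent linking numbers are unstable, because a $W^{1,2}$ surface can grow long thin spikes. However, the spikes have small area, so they miss a generic two-dimensional plane. We use this to lift two surfaces to a branched cover of $\R^4$, where their intersection number is stable.

The negative part of Theorem \ref{main} is a consequence of the following examples.

\begin{thm}\label{example}
Let $\Omega\subseteq\R^n$ be a bounded domain and assume that
$$
\textup{(a)}\quad 1\le p<\half,\qquad\text{or}\qquad\textup{(b)}\quad n\ge5\ \text{ and }\ p=\half .
$$
There are bi-Lipschitz homeomorphisms $f_k$ of $\overline\Omega$, equal to the identity outside a fixed compact subset of $\Omega$, that converge weakly in $W^{1,p}$ to a Lipschitz map $f$ which has $J_f<0$ on a nonempty open set and is three-to-one on a nonempty open set. In case \textup{(a)} we have $C^{-1}\le J_{f_k}\le C$ a.e., with $C$ independent of $k$. In case \textup{(b)} there is an admissible $\varphi$ with $\sup_k\int_\Omega\varphi(J_{f_k})<\infty$.
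\end{thm}

The authors of \cite{BHZ} asked whether their assumption on $p$ is sharp. Theorem \ref{four} and the next statement answer this.

\begin{corollary}\label{cor}
In cases \textup{(a)} and \textup{(b)} there is a weak $W^{1,p}$ limit $f$ of homeomorphisms on a domain in $\R^n$ such that $J_f>0$ a.e.\ and $f$ is not injective a.e.
\end{corollary}

In case (b) the function $\varphi$ is produced by the construction. We do not decide whether some particular, rapidly growing $\varphi$ restores lower semicontinuity when $n\geq 5$ and $p=\half$. For these $n$ and $p$ we also do not decide the sign problem for a single homeomorphism.

Several ingredients come from earlier work. The blow-up at a point of differentiability follows \cite{HM,HO,BHZ}, and the use of injectivity to identify the limit of the Jacobians is from \cite{CDH}. Intersection numbers in covering spaces and finger moves are standard in topology \cite{FQ}. The idea of viewing a skeleton along a slanted direction is from \cite{HV,CHT}, and retractions onto skeleta are a classical tool for Sobolev maps \cite{W}. Lemmas \ref{area} and \ref{collapse} are in the spirit of \cite{HP,RY}. The alternating balls in Section \ref{s:critical} resemble the log-singular maps used in conformal welding \cite{Bi}.

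\section{Preliminaries}

We write $a\approx b$ if $C^{-1}a\le b\le Ca$. By \cite{Ha}, for $f\in W^{1,1}(\Omega,\R^n)$ there is a set $\Omega_0\subseteq\Omega$ of full measure such that
\begin{equation}\label{areaf}
\int_A|J_f|\,dx=\int_{\R^n}\#\bigl(A\cap f^{-1}(y)\bigr)\,dy\quad\text{for all measurable }A\subseteq\Omega_0 .
\end{equation}
If $f$ satisfies $(N)$, we can take $\Omega_0=\Omega$. The next statement combines \cite[Theorem 1.1]{HO} and \cite[Theorem 1.1]{BHZ}.

\begin{thm}\label{known}
Let $p>\half$ and let $f_k\in W^{1,p}(\Omega,\R^n)$ be homeomorphisms with $J_{f_k}>0$ a.e.\ and $f_k\rightharpoonup f$ in $W^{1,p}$. Then $J_f\ge0$ a.e. If $J_f>0$ a.e., then $f$ is injective a.e.
\end{thm}

\subsection{Degree of a difference}

\begin{lemma}\label{degree}
Let $\psi$ be a homeomorphism of a ball $B\subseteq\R^n$ into $\R^n$. Let $W$ be a compact oriented $n$-manifold with boundary and let $U,V\colon W\to B$ be continuous, with $U\ne V$ on $\partial W$. Then
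$$
\deg(\psi\circ U-\psi\circ V,W,0)=\pm\deg(U-V,W,0),
$$
where the sign is $+$ if $\psi$ is sense-preserving and $-$ otherwise.
\end{lemma}

\begin{proof}
The $(n-1)$st homology group of $\{(x,y)\in B\times B:x\ne y\}$ is $\Z$. It is generated by $S\times\{y_0\}$, where $S$ is a small sphere around $y_0$. On this generator the map $x-y$ into $\R^n\setminus\{0\}$ has degree $1$, and $\psi(x)-\psi(y)$ has degree $\pm1$. Apply this to the cycle $(U,V)(\partial W)$.
\end{proof}

\subsection{Prescribing the Jacobian}

\begin{lemma}\label{area}
Let $X,X'\subseteq\R^2$ be polygonal discs. Every piecewise affine homeomorphism $\partial X\to\partial X'$ extends to a piecewise affine homeomorphism $X\to X'$ with constant Jacobian.
\end{lemma}

\begin{proof}
Take any piecewise affine homeomorphic extension. It pulls area back to a density that is constant on each triangle of a triangulation of $X$. It suffices to carry the constant density of the same total mass to this one by a homeomorphism fixing $\partial X$.

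Two adjacent triangles with constant densities can be identified, affinely on each and preserving mass, with
$$
\{(y,w):0\le y\le1,\ -\beta' b(y)\le w\le\beta b(y)\},\qquad b(y)=\min\{y,1-y\}.
$$
The shear $(y,w)\mapsto(y,w+cb(y))$ preserves area and turns $(\beta,\beta')$ into $(\beta+c,\beta'-c)$. Thus we can transfer mass between the two triangles, keeping the densities constant on each, by a piecewise affine map that fixes the boundary of their union. Finitely many transfers give any positive distribution of the total mass.
\end{proof}

\begin{lemma}\label{collapse}
Let $Q\subseteq\R^n$ be a closed cube, $A\subseteq Q$ a polyhedron with nonempty interior, and $\tau\colon Q\to(0,1]$ a Lipschitz function. There is a bi-Lipschitz homeomorphism $P$ of $Q$, equal to the identity on $\partial Q$, with
$$
|DP|\le C,\qquad J_P\approx1\ \text{ on }A,\qquad J_P\approx\tau\ \text{ on }Q\setminus A .
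$$
The constants depend only on $A$, $Q$ and the Lipschitz constant of $\tau$. If $\tau\equiv1$, then $P=\id$.
\end{lemma}

\begin{proof}
Triangulate $Q$ so that $A$ is a subcomplex. Order the $n$-simplices outside $A$ as $\Delta_1,\dots,\Delta_L$ so that $\Delta_i$ shares an $(n-1)$-face with a simplex $\Delta_i'$ of $A\cup\Delta_1\cup\dots\cup\Delta_{i-1}$. Identify $\Delta_i\cup\Delta_i'$, affinely on each simplex, with $\{(y,w):|w|\le b(y)\}$. Here $y$ runs through the common face, $b$ is a tent function on it, and $\Delta_i$ corresponds to $w\ge0$. Put
$$
P_i(y,w)=\Bigl(y,\ b(y)-\int_w^{b(y)}\tau(y,u)\,du\Bigr)\quad\text{for }w\ge0 .
$$
Extend $P_i$ to $w\le0$ affinely in $w$, so that $w=-b(y)$ is fixed, and by the identity elsewhere. Then $|DP_i|\le C$, $J_{P_i}\approx\tau$ on $\Delta_i$, and $J_{P_i}\approx1$ off $\Delta_i$.

Let $P=P_L\circ\dots\circ P_1$. The maps $P_1,\dots,P_{i-1}$ do not move $\Delta_i$, and they preserve $A\cup\Delta_1\cup\dots\cup\Delta_{i-1}$. Hence a.e.\ point outside $A$ is compressed exactly once, and a.e.\ point of $A$ never.
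\end{proof}

\subsection{Tubular neighbourhoods}
The following is a form of the uniqueness of tubular neighbourhoods, cf.\ \cite[Chapters 4 and 8]{Hi}.

\begin{lemma}\label{tube}
Let $T=\{(y,z)\in\R^m\times\R^{n-m}:|y|_\infty+|z|_\infty<r\}$, $m<n$, be a chart of an oriented $n$-manifold $M$, and let $T_0=T\cap\{z=0\}$. Let $F$ be a diffeomorphism of $M$ and $u\colon T\to M$ a smooth embedding, both orientation-preserving, with $u=F$ on $T_0$. For every compact $T'\subseteq T$ there are diffeomorphisms $\Xi$ and $\Theta$, compactly supported in $T$ and $u(T)$ and fixing $T_0$ and $u(T_0)$ pointwise, such that $\Theta\circ F\circ\Xi=u$ on $T'$.
\end{lemma}

\begin{proof}
Near $T_0$ write $u^{-1}\circ F=(h^1,h^2)$. As $\lambda$ decreases from $1$ to $0$, the maps $(h^1(y,\lambda z),h^2(y,\lambda z)/\lambda)$ join it to a map $(y,A(y)z)$ with $\det A>0$. Since $T_0$ is convex, the latter can be joined to the identity by maps of the same form. All these maps fix $T_0$ and are embeddings near it. Cutting off the vector field that generates this isotopy, we obtain $\Theta_1$, compactly supported in $u(T)$ and fixing $u(T_0)$, with $\Theta_1\circ F=u$ on a neighbourhood of the projection of $T'$ to $T_0$. The flow of a cutoff of the field $(0,-z)$ gives $\Xi$ that moves $T'$ into this neighbourhood. Put $\Theta=(u\circ\Xi^{-1}\circ u^{-1})\circ\Theta_1$.
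\end{proof}

\section{Weak limits of homeomorphisms}

\subsection{Two tori}
We identify $\R^4=\C^2$ and denote by $\pi_1,\pi_2$ the coordinate projections. Put
$$
\Lambda=\{-2,0,2\},\qquad\alpha=\{|z+1|=2\},\qquad\beta=\{|z-1|=2\},\qquad Q=\alpha\cap\beta=\{\pm i\sqrt3\}.
$$
Note that $\dist(\Lambda,\alpha\cup\beta)=1$. The tori $T_\alpha=\alpha\times\alpha$ and $T_\beta=\beta\times\beta$ meet transversally in the four points of $Q^2$. They contain the graphs
$$
\Gamma_\alpha=(\alpha\times Q)\cup(Q\times\alpha),\qquad\Gamma_\beta=(\beta\times Q)\cup(Q\times\beta).
$$
Let $q^*=(i\sqrt3,i\sqrt3)$. For $q\in Q^2$ we denote by $W_q\subseteq T_\alpha\times T_\beta$ a product of two small closed discs centred at $q$.

\begin{lemma}\label{tori}
Let $U\colon T_\alpha\to(\C\setminus\Lambda)^2$ and $V\colon T_\beta\to(\C\setminus\Lambda)^2$ be continuous, with $|U-\id|<\frac12$ on $\Gamma_\alpha$ and $|V-\id|<\frac12$ on $\Gamma_\beta$. Then $U(T_\alpha)\cap V(T_\beta)\ne\emptyset$.

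Assume moreover that all solutions of $U(x)=V(y)$ lie in the interiors of the sets $W_q$, and that $U(x),V(y)\in B(q,1)$ for $(x,y)\in W_q$. Then
$$
\deg\bigl(U(x)-V(y),W_{q^*},0\bigr)=\deg(x-y,W_{q^*},0)=\pm1 .
$$
\end{lemma}

\begin{proof}
Let $\mathbb E$ be the compact Riemann surface of $w^2=z(z^2-4)$. It is a torus, which we identify with a quotient group of $\C$. Over $\C\setminus\Lambda$ it is a double cover, and a loop lifts to a loop exactly when the sum of its winding numbers around the points of $\Lambda$ is even. Hence $\alpha$ and $\beta$ lift. The loop formed by their two inner arcs encloses only the point $0$ of $\Lambda$ and does not lift. So if we choose lifts of $\alpha$ and $\beta$ that agree over $i\sqrt3$, they differ over $-i\sqrt3$. Taking products, we get lifts $\iota_\alpha\colon T_\alpha\to\mathbb E^2$ and $\iota_\beta\colon T_\beta\to\mathbb E^2$ such that
$$
\Phi_0(x,y)=\iota_\alpha(x)-\iota_\beta(y)
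$$
vanishes only at $(q^*,q^*)$. By Lemma \ref{degree}, $\deg\Phi_0=\deg(x-y,W_{q^*},0)=\pm1$.

On $\Gamma_\alpha$ the affine homotopy from $\id$ to $U$ stays in $(\C\setminus\Lambda)^2$. We lift it, starting from $\iota_\alpha$. Since $\Gamma_\alpha$ is connected and its loops generate the fundamental group of $T_\alpha$, the end of the lifted homotopy extends to a lift $\tilde U\colon T_\alpha\to\mathbb E^2$ of $U$. The maps $\tilde U$ and $\iota_\alpha$ induce the same map of fundamental groups, and the target is a torus, so they are homotopic. We define $\tilde V$ in the same way. Then $\Phi(x,y)=\tilde U(x)-\tilde V(y)$ has the same degree as $\Phi_0$. Therefore it has a zero, which proves the first claim.

Under the additional assumptions, on $W_q$ the maps $\tilde U$ and $\tilde V$ take values in the sheets over $B(q,1)$ that contain $\iota_\alpha(q)$ and $\iota_\beta(q)$, respectively. For $q\neq q^*$ these sheets are disjoint, so all zeros of $\Phi$ lie in $W_{q^*}$. There $\Phi=\psi\circ U-\psi\circ V$ for a holomorphic inverse branch $\psi$ of the covering map. We lift $\psi$ to $\C^2$ and apply Lemma \ref{degree}.
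\end{proof}

\subsection{Proof of Theorem \ref{four}}
Let $B=B(0,6)\subseteq\R^4$. For $u\in W^{1,2}(B,\R^4)$ we put
$$
A_i(u)=\bigl\{x\in B:\tfrac12\le|\pi_i(u(x)-x)|\le6\bigr\},\qquad
\mathcal D(u)=\int_B|u-\id|+\sum_{i=1}^2\int_{A_i(u)}|Du|^2 .
$$
The quantity $\mathcal D$ does not count the energy spent at very small or very large displacements. This is why it becomes small after a blow-up, even though the convergence is only weak.

\begin{lemma}\label{blowup}
Let $f_k\rightharpoonup f$ in $W^{1,2}(\Omega,\R^4)$. After passing to a subsequence, for a.e.\ $a$ with $J_f(a)\ne0$ the maps
$$
u^a_{k,r}(x)=\frac{f_k\bigl(a+rDf(a)^{-1}x\bigr)-f(a)}r,\qquad x\in B,
$$
satisfy
$$
\limsup_{r\to0}\limsup_{k\to\infty}\int_B|Du^a_{k,r}|^2<\infty,\qquad\lim_{r\to0}\limsup_{k\to\infty}\mathcal D(u^a_{k,r})=0 .
$$
\end{lemma}

\begin{proof}
We may assume that $|Df_k|^2\,dx$ converge weakly* to a finite measure $\mu$, and that their images under $x\mapsto(x,\pi_if_k(x))$ converge weakly* to a measure $\nu^i$ on $\Omega\times\C$. Then $\nu^i(A\times\C)\le\mu(A)$ for Borel sets $A$. Fix a Borel representative of $f$ and define
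$$
\nu^i_\delta(A)=\nu^i\bigl(\{(x,z):x\in A,\ 0<|z-\pi_if(x)|\le\delta\}\bigr).
$$
As $\delta\downarrow0$, these measures decrease and their total mass tends to zero. Hence the densities of $\nu^i_{1/l}$ with respect to Lebesgue measure tend to zero a.e.\ as $l\to\infty$. Choose $a$ with $J_f(a)\neq0$ at which this holds, $f$ is $L^1$-differentiable, the density of $\mu$ has a Lebesgue point, and the singular part of $\mu$ has density zero. Let
$$
\ell(x)=f(a)+Df(a)(x-a),\qquad B_r=a+rDf(a)^{-1}\overline B .
$$

The first claim follows from $\mu(B_r)=O(r^4)$. The term $\int_B|u^a_{k,r}-\id|$ is handled by the $L^1$-differentiability, as $f_k\to f$ in $L^1_{\rm loc}$. Since mass on compact sets is upper semicontinuous under weak* convergence,
$$
\begin{aligned}
\limsup_{k\to\infty}\int_{A_i(u^a_{k,r})}|Du^a_{k,r}|^2
&\le\frac C{r^4}\,\nu^i\bigl(\{(x,z):x\in B_r,\ \tfrac r2\le|z-\pi_i\ell(x)|\le6r\}\bigr)\\
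&\le\frac C{r^4}\Bigl(\mu\bigl(B_r\cap\{|f-\ell|>\tfrac r4\}\bigr)+\nu^i_{7r}(B_r)\Bigr).
\end{aligned}
$$
The set $B_r\cap\{|f-\ell|>r/4\}$ has Lebesgue measure $o(r^4)$, and so by the choice of $a$ its $\mu$-measure is $o(r^4)$. Finally, $\nu^i_{7r}\le\nu^i_{1/l}$ for each $l$ and small $r$, which gives $\nu^i_{7r}(B_r)=o(r^4)$.
\end{proof}

\begin{lemma}\label{stable}
Let $u_j,v_j\colon B\to\R^4$ be continuous and bounded in $W^{1,2}$, and let $\mathcal D(u_j)+\mathcal D(v_j)\to0$. Then $u_j(B)\cap v_j(B)\ne\emptyset$ for large $j$. If $u_j=v_j$ are homeomorphisms, then they are sense-preserving for large $j$.
\end{lemma}

\begin{proof}
\step1{Choosing a translation}
For every nonnegative Borel function $h$, Fubini's theorem gives
$$
\int_{|\xi|<1}\int_{T_\alpha}h(x+\xi)\,d\mathcal H^2(x)\,d\xi\le C\int_{B(0,11/2)}h,
$$
and similarly for $\Gamma_\alpha,T_\beta,\Gamma_\beta$. By Chebyshev's inequality we can therefore choose $|\xi_j|<1$ so that the following holds after $u_j$ and $v_j$ are replaced by $u_j(\cdot+\xi_j)-\xi_j$ and $v_j(\cdot+\xi_j)-\xi_j$. We have
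$$
\int_{\Gamma_\alpha}|Du_j|^2\le C,\qquad\int_{\Gamma_\alpha}|u_j-\id|\to0,\qquad\int_{T_\alpha\cap A_i(u_j)}|Du_j|^2\to0 .
$$
Moreover, for each $j$ a sequence of mollifications $u_j^\eps$ satisfies $Du^\eps_j\to Du_j$ in $L^2(T_\alpha)$ and in $L^2(\Gamma_\alpha)$. The same holds for $v_j$ on $T_\beta$ and $\Gamma_\beta$. In particular, $u_j\to\id$ uniformly on $\Gamma_\alpha$ and $v_j\to\id$ uniformly on $\Gamma_\beta$. We fix a large $j$, for which both errors are below $\frac14$, and drop this index.

\step2{Avoiding the branch set}
The mollifications converge uniformly on the tori. So for small $\eps$, every $x\in T_\alpha$ with $\dist(\pi_iu^\eps(x),\Lambda)<\frac14$ belongs to $A_i(u)$. The same holds for $v$. By the area formula for smooth maps, the part of $\pi_iu^\eps(T_\alpha)\cup\pi_iv^\eps(T_\beta)$ within distance $\frac14$ of $\Lambda$ has area less than $10^{-3}$, provided $j$ was large enough. Hence there are $\zeta_i\in\C$ with $|\zeta_i|<\frac1{10}$ such that this set misses $\Lambda+\zeta_i$. With $\zeta=(\zeta_1,\zeta_2)$, Lemma \ref{tori} applies to $U=u^\eps-\zeta$ and $V=v^\eps-\zeta$. Thus $u^\eps(T_\alpha)$ meets $v^\eps(T_\beta)$. Letting $\eps\to0$ we see that $u(T_\alpha)$ meets $v(T_\beta)$.

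\step3{Orientation}
Let $u=v$ be a homeomorphism. On $T_\alpha\times T_\beta$ the map $u(x)-u(y)$ vanishes only at the four points $(q,q)$. Choose $W_q$ so small that $u(x),u(y)\in B(q,\frac12)$ for $(x,y)\in W_q$. For small $\eps$ the second part of Lemma \ref{tori} applies, and by the stability of the degree
$$
\deg\bigl(u(x)-u(y),W_{q^*},0\bigr)=\deg\bigl(U(x)-V(y),W_{q^*},0\bigr)=\deg(x-y,W_{q^*},0)\ne0 .
$$
By Lemma \ref{degree}, $u$ is sense-preserving.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $a$ and $b$ be points as in Lemma \ref{blowup}. Choosing $r_j\to0$ and then $k_j$ large, we obtain sequences $u_j=u^a_{k_j,r_j}$ and $v_j=u^b_{k_j,r_j}$ that satisfy the assumptions of Lemma \ref{stable}.

Take first $b=a$. If $J_f(a)<0$, then all $u_j$ are sense-reversing, which is impossible. Next let $a\ne b$ and $f(a)=f(b)$. Since $f_{k_j}$ is injective, $u_j(B)$ and $v_j(B)$ are disjoint for large $j$, which is again impossible. The last statement follows by applying the result on relatively compact subdomains to a constant sequence, composed with a reflection if necessary.
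\end{proof}

\subsection{Lower semicontinuity}

\begin{prop}\label{jac}
Assume \textup{(ii)} of Theorem \ref{main}. If $f_k\in\HH$, $E(f_k)\le C_0$ and $f_k\rightharpoonup f$ in $W^{1,p}$, then $f$ is injective a.e.\ and $J_{f_k}\rightharpoonup J_f$ in $L^1(\Omega)$.
\end{prop}

\begin{proof}
The Jacobians are positive a.e.\ and equiintegrable. It suffices to consider a subsequence with $f_k\to f$ a.e.\ and $J_{f_k}\rightharpoonup J$ in $L^1$. By convexity $\int_\Omega\varphi(J)\le C_0$, so $J>0$ a.e. The boundary values determine the degree, and hence $f_k(\Omega)=f_0(\Omega)$. For bounded continuous $\psi$ we thus have $\int_\Omega\psi(f_k)J_{f_k}=\int_{f_0(\Omega)}\psi$. Using equiintegrability we pass to the limit and obtain
\begin{equation}\label{push}
\int_{f^{-1}(A)}J\,dx=|A\cap f_0(\Omega)|\quad\text{for all Borel sets }A\subseteq\R^n .
\end{equation}
It follows that $f\in f_0(\Omega)$ a.e.\ and that preimages of null sets are null. By \eqref{areaf}, $J_f\ne0$ a.e.

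Now Theorem \ref{known} or Theorem \ref{four} shows that $J_f>0$ a.e.\ and that $f$ is injective a.e. In the second case note that each $f_k$ is sense-preserving, since otherwise Theorem \ref{four} would give $J_{f_k}\le0$ a.e. Let $\Omega_1\subseteq\Omega_0$ be a set of full measure that $f$ maps injectively into $f_0(\Omega)$. For every compact $A\subseteq\Omega_1$ on which $f$ is continuous, \eqref{push} and \eqref{areaf} give $\int_AJ=|f(A)|=\int_AJ_f$. By Lusin's theorem $J=J_f$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the positive part]
The set of pairs $(f,J_f)$ with $f\in\HH$ and $E(f)\le C_0$ is relatively weakly compact in the separable space $W^{1,p}\times L^1$. Its weak closure is therefore compact and metrizable. By Proposition \ref{jac} this closure equals $\{(f,J_f):f\in\HW\}$. The projection to the first component is a continuous bijection of a compact space onto $\HW$, hence a homeomorphism. So $\HW$ is weakly compact and $f\mapsto J_f$ is weakly continuous on it. As the integrand is a nonnegative, convex and lower semicontinuous function of $(Df,J_f)$, the energy is weakly lower semicontinuous and attains its minimum.
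\end{proof}

\section{Counterexample for $p<\half$}

\subsection{A fold on a cylinder}
Both counterexamples are built on
$$
M_N=(\R/2N\Z)^{n-1}\times\R,
$$
where $N$ is a large integer. We write $x=(x',t)$, call $t$ the \emph{height}, and call the other coordinates \emph{horizontal}. From now on $|\cdot|$ is the maximum norm, $\one=(1,\dots,1)\in\R^{n-1}$, and constants do not depend on $N$ unless we say so.

Let $Z$ be the continuous function with $Z(t)=t$ for $t\le2N$ and for $t\ge24N$, and with slopes $-1$, $1$, $2$ on the intervals $(2N,4N)$, $(4N,20N)$, $(20N,24N)$. The fold that we approximate is
$$
g(x',t)=(x',Z(t)).
$$

\begin{prop}\label{model}
Let $p>1$ and assume \textup{(a)} or \textup{(b)} of Theorem \ref{example}. For large $N$ there are bi-Lipschitz homeomorphisms $f_N$ of $M_N$ such that
\begin{enumerate}
\item $f_N=\id$ for $|t|\ge25N$, and $\int_{\{|t|<25N\}}|Df_N|^p\le CN^n$;
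\item $f_N$ changes the horizontal coordinates by at most $C$, and $|f_N-g|\le C$ outside a set of measure $o(N^n)$;
\item in case \textup{(a)}, $J_{f_N}\approx1$ a.e.;
\item in case \textup{(b)}, for every $\gamma\in(0,1)$ and $N\ge16/\gamma$ we have $C_\gamma^{-1}\le J_{f_N}\le C_\gamma$ outside a set $X$ with $|X|+|f_N(X)|\le C\gamma N^n$.
\end{enumerate}
\end{prop}

We first deduce the remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{example}]
In case (a) we may increase $p$ slightly, so assume $p>1$. The maps $f_N(Nx)/N$ are bounded in $W^{1,p}$ on the part $\{|t|<26\}$ of $M_1$ and converge in measure to the fold of $M_1$. Hence they converge weakly. The torus of dimension $n-1$ embeds in $\R^n$ as a hypersurface, so $\{|t|\le26\}\subseteq M_1$ embeds smoothly in $\Omega$. We conjugate by this embedding and extend by the identity. This gives $f_k$ and $f$, and it changes the Jacobians only by bounded factors.

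In case (b) we produce $\varphi$ as in \cite[Lemma 6.4]{CDL}. By (4), and because each $f_k$ is bi-Lipschitz, there are $L_i\to\infty$ with
$$
\int_{\{J_{f_k}>L_i\}}J_{f_k}+|\{J_{f_k}<1/L_i\}|\le2^{-i}\quad\text{for all }k .
$$
Then $\varphi(t)=1+\sum_i\bigl((t-L_i)_++(1-L_it)_+\bigr)$ is admissible and $\int_\Omega\varphi(J_{f_k})\le|\Omega|+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, the negative part]
If (ii) fails, then (a) or (b) holds. The energies $E(f_k)$ of the maps from Theorem \ref{example} are bounded, for every admissible $\varphi$ in case (a) and for one of them in case (b). With $f_0=\id$ and $C_0$ large we have $f_k,f\in\HW$, but $E(f)=\infty$.
\end{proof}

\begin{remark}
The failure is not caused by the convention $\varphi=\infty$ on $(-\infty,0]$. We have $\int_\Omega|J_f|>|\Omega|=\int_\Omega J_{f_k}$. So after adding a large multiple of $t$ to $\varphi(t)$, lower semicontinuity fails also for the energy with $\varphi(|J_f|)$.
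\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $D\Subset D'$ be small balls in $(\R/2\Z)^{n-1}$ and let $S^1=\R/60\Z$. By (1) and (2), for large $N$ the rescaled maps induce embeddings $D\times S^1\to D'\times S^1$. Embed the solid torus $D'\times S^1$ in $\R^n$ and restrict the maps to the connected set $D\times(S^1\setminus[2,4])$. There the limit has positive Jacobian a.e., and it maps $D\times(0,2)$ and $D\times(4,6)$ onto the same set.
\end{proof}

\subsection{Skeleta and lenses}\label{lenses}
Consider the grid of cubes with vertices $2\Z^d$, in $\R^d$ or in one of the quotients above, and let $1\leq j<d$. Its $j$-skeleton $K^j$ consists of the points with at least $d-j$ \emph{even} coordinates, i.e.\ coordinates in $2\Z$. Put $s(x)=\dist(x,K^j)$.

Around the centre of a $j$-face $\sigma$ we use coordinates $(y,z)\in\R^j\times\R^{d-j}$, where $y$ runs along $\sigma$. The \emph{lenses}
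$$
D_\sigma=\{|y|+|z|<1\}
$$
are disjoint and cover almost all points. On $D_\sigma$ we have $s=|z|$, and we write $y=(1-s)a$ with $a\in\sigma$. The map $x\mapsto a$ extends to a continuous retraction of $\{s<1\}$ onto $K^j$, and
\begin{equation}\label{coord}
|Da|\le\frac C{1-s},\qquad dx=(1-s)^j\,da\,dz .
\end{equation}
In particular,
\begin{equation}\label{codim}
|D_\sigma\cap\{s>1-\eps\}|\le C\eps^{j+1},\qquad\int_{D_\sigma}(1-s)^{-p}\,dx<\infty\ \text{ for }p<j+1 .
\end{equation}

For an increasing bi-Lipschitz bijection $\rho$ of $[0,1]$ we define
$$
R_\rho\bigl((1-s)a,z\bigr)=\Bigl((1-\rho(s))a,\ \frac{\rho(s)}sz\Bigr).
$$
These formulas agree on the boundaries of the lenses. Indeed, $R_\rho$ applies to each number $\dist(x_i,2\Z)$ the piecewise affine function with $0\mapsto0$, $s\mapsto\rho(s)$, $1\mapsto1$. Thus $R_\rho$ is a bi-Lipschitz homeomorphism with inverse $R_{\rho^{-1}}$. It preserves $a$ and each cube of the grid, and
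\begin{equation}\label{DR}
|DR_\rho|\le C\Bigl(\rho'+\frac\rho s+\frac{1-\rho}{1-s}\Bigr),\qquad J_{R_\rho}=\rho'\Bigl(\frac\rho s\Bigr)^{d-j-1}\Bigl(\frac{1-\rho}{1-s}\Bigr)^j .
\end{equation}

\subsection{Proof of Proposition \ref{model} in case (a)}
We use Subsection \ref{lenses} in the horizontal torus, with $d=n-1$ and $j=\half-1$. Then $p<j+1$ and $d\ge2j+1$. We push almost all material close to $K^j\times\R$, fold it there, and then close the empty space.

\step1{Product coordinates near the skeleton}
Each point $x'$ has more than half of its coordinates within $s(x')$ of $2\Z$. Comparing a common coordinate of two points, we get
$$
s(x')+s(x'-\lambda\one)\ge|\lambda|\quad\text{for }|\lambda|\le1 .
$$
Define the periodic piecewise affine function
$$
\mu(x')=\min_{|\lambda|\le1/2}\bigl(\lambda+2s(x'-\lambda\one)\bigr).
$$
The expression in brackets equals $2s(x')$ for $\lambda=0$ and is always at least $|\lambda|-2s(x')$. Hence $|\mu|\le2s$, and the minimizers satisfy $|\lambda|\le4s(x')$. So on $\{s<\frac18\}$ we have $\mu(x'+\lambda\one)=\mu(x')+\lambda$ for small $\lambda$.

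Put $r=\frac1{20}$. It follows that
$$
x'=\xi+\lambda\one,\qquad \mu(\xi)=0,\quad s(\xi)\le r,\quad|\lambda|\le r,
$$
are bi-Lipschitz piecewise affine coordinates on a neighbourhood of $K^j$, with $\lambda=\mu(x')$. In them Lebesgue measure is a product measure. With $\delta=r/6$, the points of $\mathcal N=\{s\le\delta\}$ have $|\lambda|\le r/3$ and $s(\xi)\le r/2$.

\step2{Folding the neighbourhood}
We first embed the band $[-r/3,r/3]\times\R$ in the plane. If $t$ has distance at least $2$ from $-2N$, $2N$, $4N$ and $8N$, put
$$
\Psi(\lambda,t)=\begin{cases}
(\lambda/4-r/2,\ Z(t))&\text{for }-2N<t<2N,\\
(-\lambda/4,\ Z(t))&\text{for }2N<t<4N,\\
(\lambda/4+r/2,\ Z(t))&\text{for }4N<t<8N,\\
(\lambda,\ Z(t))&\text{otherwise.}
\end{cases}
$$
The first three formulas describe three disjoint vertical lanes. We join the pieces by two U-turns, near $t=2N$ and $t=4N$, and by two changes of lane, near $t=-2N$ and $t=8N$. For this we use four piecewise affine maps that do not depend on $N$, up to vertical translations. The result is a sense-preserving embedding of the band into $[-2r/3,2r/3]\times\R$.

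In the rectangle $[-r,r]\times[-24N,24N]$, the complement of the band and the complement of its image each consist of two polygonal discs of area $\approx N$. By Lemma \ref{area}, $\Psi$ extends to a piecewise affine homeomorphism of $\R^2$ that is the identity outside the rectangle and has $J_\Psi\approx1$. The maps $\Psi_\chi(w)=\chi\Psi(w/\chi)$, $0<\chi\le1$, and $\Psi_0=\id$ have the same support property and the same Jacobian bounds. They and their inverses are Lipschitz in $(\chi,w)$, with constants depending on $N$.

Let $\chi(\xi)$ be a Lipschitz cutoff equal to $1$ for $s(\xi)\le r/2$ and to $0$ for $s(\xi)\ge3r/4$. In the coordinates of Step 1 define
$$
G(\xi,\lambda,t)=\bigl(\xi,\Psi_{\chi(\xi)}(\lambda,t)\bigr),
$$
and let $G=\id$ elsewhere. Then $G$ is a bi-Lipschitz homeomorphism of $M_N$, $G=\id$ for $|t|\ge24N$, and $J_G\approx1$. We have no uniform bound for its Lipschitz constant $L_N$, but
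$$
|DG|\le C\quad\text{and}\quad|G-g|\le C\quad\text{on }\mathcal N\times\R .
$$

Tile $M_N$ by the cubes $Q$ of side $2$ centred at the points of $2\Z^n$. By construction, the sets $A_Q=Q\cap G(\mathcal N\times\R)$ are translates of finitely many polyhedra independent of $N$. They have nonempty interior, since the image of a vertical line through the centre of $Q$ passes through the interior of $Q$.

\step3{Pushing the material into the neighbourhood}
Let $V(s)=c\int_0^s(1-u)^ju^{d-j-1}\,du$, normalized by $V(1)=1$. For $0<\eps\le1-\delta$ define $\rho_\eps$ by
$$
\frac{V(\rho_\eps(s))}{V(\delta)}=\frac{V(s)}{V(1-\eps)}\ \ \text{for }s\le1-\eps,\qquad
\frac{1-V(\rho_\eps(s))}{1-V(\delta)}=\frac{1-V(s)}{1-V(1-\eps)}\ \ \text{for }s\ge1-\eps .
$$
Note that $\rho_{1-\delta}=\id$. On the first interval $\rho_\eps\approx s$ and $\rho_\eps'+|\partial_\eps\rho_\eps|\le C$. On the second one $1-\rho_\eps\approx(1-s)/\eps$ and $\rho_\eps'+|\partial_\eps\rho_\eps|\le C/\eps$. Choose $0<\eps_N<1/N$ with $L_N^p\eps_N^{j+1-p}\le1$, and put
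$$
\eps(t)=\min\{1-\delta,\ \eps_N+(|t|-24N)_+\},\qquad R(x',t)=\bigl(R_{\rho_{\eps(t)}}(x'),t\bigr).
$$
This is a bi-Lipschitz homeomorphism. It maps the complement of $X=\{s(x')>1-\eps(t)\}$ onto $\mathcal N\times\R$. By \eqref{DR},
$$
|DR|\le\frac C{\max\{1-s,\eps(t)\}},\qquad J_R\approx1\ \text{ off }X,\qquad J_R\approx\eps(t)^{-j-1}\ \text{ on }X .
$$

\step4{Closing the empty space}
In each cube $Q$ apply Lemma \ref{collapse} with $A_Q$ and $\tau=(\eps(t)/(1-\delta))^{j+1}$. The resulting maps form a bi-Lipschitz homeomorphism $P$ of $M_N$ with $|DP|\le C$. We set
$$
f_N=P\circ G\circ R .
$$
Since $G$ and $R$ do not change the value of $\eps(t)$, the Jacobians of $P$ and $R$ cancel on $X$ up to bounded factors. Thus $J_{f_N}\approx1$ a.e.

The set $X_0=X\cap\{|t|\le24N\}$ has measure at most $CN^n\eps_N^{j+1}$, and on it $|Df_N|\le CL_N/\eps_N$. Outside $X_0$ we have $|Df_N|\le C/(1-s)$ and $|f_N-g|\le C$. Together with \eqref{codim} and the choice of $\eps_N$, this gives (1) and (2). \qed

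\section{Counterexample for $p=\half$, $n\ge5$}\label{s:critical}

Let $m=\half$ and $n\ge5$. We now use Subsection \ref{lenses} in $M_N$ itself, with $d=n$ and $j=m$, and we write $K=K^m$. The tangential derivative on the $m$-faces is denoted by $D_K$, and integrals over $K$ are taken with respect to $\mathcal H^m$. Put
$$
\eta=N^{-1},\qquad\kappa=N^{-3},\qquad e=(\kappa\one,1),\qquad S=\{|t|\le18N\}.
$$
Let $U_r$ be the open $r$-neighbourhood of $K^{m-1}$. Fix a smooth function $\tilde Z$ that equals $Z$ at the four corners of $Z$ and outside their $\eta/20$-neighbourhoods, with $|\tilde Z'|\le3$ everywhere and $\tilde Z'\ge\frac12$ outside $[2N-1,4N+1]$.

\subsection{Folding the skeleton}

\begin{lemma}\label{skeleton}
For large $N$ there is an orientation-preserving diffeomorphism $F$ of $M_N$ that changes the horizontal coordinates by at most $1$ and satisfies
\begin{enumerate}
\item[(i)] $F(x)=x+(\tilde Z(t)-t)e$ for $|t|\ge18N$;
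\item[(ii)] $F(x)=x+(Z(t)-t)e$ on $(K\cap S)\setminus U_\eta$;
\item[(iii)] $F(K\cap S\cap U_\eta)\subseteq U_{2\eta}$;
\item[(iv)] $\int_{K\cap S}|D_KF|^m\le CN^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We slide points along the lines parallel to $e$. The only obstacle is that two points of $K$ on one such line have to keep their order.

\step1{Pairs}
A \emph{pair} consists of points $x$ and $\tilde x=x+\lambda e$ of $K\cap S$ with $\lambda>0$. We call $x$ its \emph{lower} and $\tilde x$ its \emph{upper} point. Since $0<\lambda\kappa<\eta/2$, no horizontal coordinate is even for both points. On the other hand, every point of $K$ has at least $n-m$ even coordinates. Counting them gives the following facts.
\begin{enumerate}
\item[(P1)] No line parallel to $e$ meets $K\cap S$ in three points, because $3(n-m-1)>n-1$. So each point belongs to at most one pair.
\item[(P2)] At least one point of each pair lies in an open $m$-face, because $2(n-m+1)>n+1$.
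\item[(P3)] If a pair lies in a product $\sigma\times\tilde\sigma$ of open faces, then their tangent spaces together with $e$ span $\R^n$. So the pairs in $\sigma\times\tilde\sigma$ form a convex set of dimension at most $\dim\sigma+\dim\tilde\sigma+1-n$.
\item[(P4)] Both points of a pair lie within $\lambda\kappa$ of the set $Y$ of points with at least $2(n-m-1)$ even horizontal coordinates. The set $Y$ is a union of vertical lines, and $Y\subseteq K^{m-1}$ because $n-m\ge3$.
\end{enumerate}
By (P3), for odd $n$ there are only finitely many pairs. For even $n$ only finitely many pairs have a point in $K^{m-1}$, and the others form finitely many segments.

An upper point in an open $m$-face is not a limit of lower points, and vice versa. Indeed, by (P1) the corresponding $\lambda$ would tend to zero, and by (P4) the point would lie in $Y$.

\step2{A height function that increases locally}
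Let $\omega$ be a smooth $2$-periodic function supported within $\eps_1$ of $2\Z$, with
$$
\omega(0)=0,\qquad\omega'(0)=1,\qquad-\tfrac1{2n}\le\omega'\le1,\qquad|\omega|\le\eps_1 .
$$
Let $\zeta(t)$ be a smooth cutoff equal to $1$ on $[0,6N]$ and supported in $(-1,6N+1)$. Put
$$
h_1(x)=\tilde Z(t)+\frac8\kappa\,\zeta(t)\sum_{i<n}\omega(x_i).
$$
Each point of $K$ has an even horizontal coordinate, so $\sum_{i<n}\omega'(x_i)\ge\frac12$ on $K$. Hence $\partial_eh_1\ge\tilde Z'+4\zeta-C\eps_1/\kappa$ there. We fix $\eps_1$ so small that $\partial_eh_1>0$ on $K$, $|h_1-Z|\le\eta/2$ everywhere, $h_1=Z$ on $K\setminus U_\eta$, and
$$
\int_{K\cap S}|D_Kh_1|^m\le CN^n(1+\eps_1\kappa^{-m})\le CN^n .
$$

By compactness there is $\lambda_0>0$ such that $h_1(\tilde x)>h_1(x)$ for all pairs with $\lambda\le\lambda_0$. By the definition of $Z$, the same inequality holds if one of the two heights lies outside $[-2N,8N]$. Let $\mathcal P$ be the compact set of pairs with $\lambda\ge\lambda_0$ and both heights in $[-2N,8N]$. On $\mathcal P$ we only know that $h_1(\tilde x)-h_1(x)\ge-2N-1$.

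\step3{Isolated fingers}
By a \emph{bump} at an upper point of an open $m$-face we mean a smooth function on $K$ with values in $[0,1]$ that is supported in a small Euclidean ball of this face around the point. The ball has to be compactly contained in the open face, lie within $2\eta/3$ of $Y$, and contain no lower point. A bump at a lower point is defined symmetrically and has values in $[-1,0]$.

Let $\mathcal P_0$ be the finite set of pairs in $\mathcal P$ that are isolated in $\mathcal P$ or have a point in $K^{m-1}$. Using (P2), choose in each of them a point of an open $m$-face. Points have zero $m$-capacity in $\R^m$, as $m\ge2$. So there are bumps at the chosen points, with disjoint supports and equal to $\pm1$ near these points, whose sum $w_0$ satisfies $N^m\int_K|D_Kw_0|^m\le1$. Then $w_0(\tilde x)-w_0(x)\ge1$ on a neighbourhood of $\mathcal P_0$ in $\mathcal P$. If $n$ is odd, then $\mathcal P=\mathcal P_0$; we put $w=w_0$ and $\psi=\id$ and skip the next step.

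\step4{Alternating fingers along segments}
Let $n=2m$, so that $m\ge3$. The rest of $\mathcal P$ is covered by finitely many disjoint compact segments of pairs, each in a product of open $m$-faces. By (P1), their upper and lower traces are pairwise disjoint nondegenerate segments in $K$. Parametrize each segment of pairs affinely by $[0,1]$ and let $k$ be large.

For even $i\in\{0,\dots,k\}$ take the Euclidean ball of the face centred at the upper point with parameter $i/k$, with radius $\frac9{10k}$ times the length of the upper trace. For odd $i$ do the same on the lower trace. For large $k$ all these balls are disjoint and can carry bumps. The concentric balls of two thirds of the radius contain at least one point of every pair on the segments.

Let $B$ be one of these balls, with radius $r\approx1/k$; in this step constants may depend on $N$, but not on $k$. Take a radial bump $w_B$ equal to $\pm1$ for radii up to $2r/3$ and to $0$ for radii beyond $5r/6$, with $|Dw_B|\le C/r$. Let $\psi_B$ be the radial homeomorphism of $B$ with profile
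$$
\varrho(u)=\frac{2r}3+\frac{r^2}6\log\frac u{u_0}\quad\text{for }u_0\le u\le\frac r2,\qquad u_0=\frac r2\exp(-1/r),
$$
where $\varrho(0)=0$, $\varrho$ is affine on $[0,u_0]$ and on $[r/2,9r/10]$, and $\varrho(u)=u$ for $u\geq 9r/10$. On the annulus $u_0<u<r/2$ both $|D\psi_B|$ and $|D(w_B\circ\psi_B)|$ are at most $Cr/u$. Off this annulus $w_B\circ\psi_B$ is locally constant and $|D\psi_B|^m$ has integral at most $Cr^m$. Therefore
$$
\int_B|D\psi_B|^m+|D(w_B\circ\psi_B)|^m\le Cr^m\log\frac r{2u_0}+Cr^m\le Cr^{m-1}.
$$
After smoothing the corners of $\varrho$, the map $\psi_B$ is a diffeomorphism and the estimate still holds. Summing over the balls we obtain
\begin{equation}\label{comb}
\sum_B\int_B|D\psi_B|^m+|D(w_B\circ\psi_B)|^m\le Ck^{2-m}\to0\quad\text{as }k\to\infty .
\end{equation}

Extend $\psi_B$ by $(y,z)\mapsto\bigl((1-\chi(z))y+\chi(z)\psi_B(y),z\bigr)$, where $\chi$ is a cutoff with tiny support and $\chi(0)=1$. These extensions form a diffeomorphism $\psi$ of $M_N$ that preserves $K$. Put $w=w_0+\sum_Bw_B$.

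\step5{Extension to $M_N$}
In both cases $|w|\le2$, we have $w(\tilde x)\ge0\ge w(x)$ for all pairs, and $w(\tilde x)-w(x)\ge1$ on $\mathcal P$. Define $h_0=h_1+3Nw$ on $K\cap S$ and $h_0=\tilde Z$ on $\{|t|\ge18N\}$. On the support of $w$ we have $|h_0|<14N=Z(18N)$. Hence $h_0$ is strictly increasing on the intersection of its closed domain with any line parallel to $e$.

Near every point of its domain, $h_0$ has a smooth extension with positive derivative in the direction $e$. Off the support of $w$ we can use $h_1$. In an open $m$-face we add to any smooth extension a large multiple of a horizontal coordinate normal to the face.

A line parallel to $e$ meets the domain of $h_0$ in two rays and at most two further points. Interpolating between the local extensions, we get an extension with $\partial_e>0$ on a thin tube around this line. A partition of unity on the space of lines then gives a smooth extension $h$ of $h_0$ to $M_N$ with $\partial_eh>0$. So $H(x)=x+(h(x)-t)e$ is a diffeomorphism, and we put $F=H\circ\psi$.

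Properties (i) and (ii) hold by construction. The map $H$ changes the horizontal coordinates by at most $40N\kappa<\eta/2$. It follows that the balls carrying the bumps are mapped into $U_{2\eta}$, since $Y$ consists of vertical lines. On the rest of $K\cap S$ we have $|F-g|\le\eta$, and $g(U_\eta\cap S)\subseteq U_\eta$. This proves (iii).

Outside the balls of Step 4 we have $|D_KF|\le C(1+|D_Kh_1|+N|D_Kw_0|)$. On these balls $|D_KF|\le C'(|D\psi_B|+|D(w_B\circ\psi_B)|)$, where $C'$ does not depend on $k$. By \eqref{comb} we obtain (iv) for large $k$.
\end{proof}

\subsection{Proof of Proposition \ref{model} in case (b)}
It remains to give volume to the folded skeleton. Each lens in the target will be shared by the faces that are folded onto its core.

\step1{Separating the sheets}
Call an $m$-face \emph{inner} if it lies in $\{|t|\le18N-2\}$. The fold $g$ maps each inner face isometrically onto a face $\sigma'$. Let $\sigma_1,\dots,\sigma_q$, where $q\le3$, be the faces mapped onto $\sigma'$, numbered from the highest to the lowest. In $D_{\sigma'}$ we use coordinates $(y,z)$ with $z_1$ horizontal. In $D_{\sigma_l}$ we choose equally oriented coordinates $(y,z)$ such that $g(y,0)=(y,0)$.

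By Lemma \ref{skeleton}(ii), for $|y|\le1-\eta$ the map $F$ on $\sigma_l$ is $g$ followed by the horizontal shift $\kappa b_l(y)\one$. Here $b_l=Z(t)-t$ is affine and depends only on the height of $y$, and $b_1<\dots<b_q$. So the images are $q$ graphs over $y$, with strictly ordered coordinates $z_1=\kappa b_l=O(\eta^2)$. By (i)--(iii), no other part of $F(K)$ meets
$$
O=\{|y|+|z|<1-3\eta\}\subseteq D_{\sigma'} .
$$

Choose a smooth function $\theta(y)$ with $|D\theta|\le C$ and
$$
(1-|y|-6\eta)_+\le\theta(y)\le(1-|y|-5\eta)_+ ,
$$
and let $c_l=(2l-1-q)/q$. Adding $uc_l\theta(y)$, $0\le u\le1$, to the coordinate $z_1$ of the $l$th graph preserves the order of the graphs. It is therefore an isotopy, compactly supported in $O$. By the isotopy extension theorem \cite[Chapter 8]{Hi} it is realized by a diffeomorphism supported in $O$. Composing $F$ with these diffeomorphisms for all $\sigma'$, we get a diffeomorphism $F_1$ that still satisfies (i) and (iv).

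\step2{Straightening the map around the sheets}
On $T=\{|y|+|z|<1-7\eta\}\subseteq D_{\sigma_l}$ define
$$
u_l(y,z)=F_1(y,0)+(0,Lz),\qquad L=\operatorname{diag}(1/q,1,\dots,1).
$$
This is an embedding with Jacobian $1/q$. The intervals $(c_l-1/q,c_l+1/q)$ are disjoint, we have $|z|<\theta(y)-\eta$ on $T$, and the shifts are $O(\eta^2)$. So for large $N$ the sets $u_l(T)$ are disjoint subsets of $O$, and $u_l(T)$ meets $F_1(K)$ only in $u_l(T\cap\{z=0\})$.

Applying Lemma \ref{tube} to all these tubes, we obtain a diffeomorphism $G$ of $M_N$ such that $G=F_1$ on $K$, $G=F$ outside $S$, and
$$
G=u_l\quad\text{on }\{|y|+|z|\le1-\tfrac{15}2\eta\}\subseteq D_{\sigma_l}.
$$

\step3{Definition of $f_N$}
Let $\vartheta(y)=(1-|y|-8\eta)_+$ for inner faces and $\vartheta=0$ for the others. Let $0<\delta<\eta/4$ and $0<\eps<\eta$. We define a bi-Lipschitz homeomorphism $I_\delta$ that preserves $y$ in each lens and acts radially in $z$. Its profile is piecewise affine, maps $0$ to $0$ and $\delta$ to $\delta+\vartheta(y)$, and is the identity beyond $2\delta+\vartheta(y)$. Where $\vartheta=0$ we have $I_\delta=\id$.

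Put $\rho(s)=\max\{\delta s,\,1-(1-s)/\eps\}$. Let $\chi(a)\in[0,1]$ be a $1$-Lipschitz function of the height of $a$, equal to $0$ on $S$ and to $1$ for $|t|\ge18N+2$. Let $R$ be given by the formula for $R_\rho$, with $\rho(s)$ replaced by $\chi(a)s+(1-\chi(a))\rho(s)$. It preserves $a$ and is increasing in $s$. From \eqref{coord}, \eqref{DR} and $|s-\rho(s)|\le\min\{1,(1-s)/\eps\}$ we see that $R$ is a bi-Lipschitz homeomorphism with
$$
|DR|\le\frac C{\max\{1-s,\eps\}} .
$$
It preserves $S$, equals $R_\rho$ on $S$, and is the identity for $|t|\ge18N+2$. We set
$$
f_N=G\circ I_\delta\circ R .
$$
Then $f_N=\id$ for $|t|\ge25N$, the horizontal coordinates change by at most $C$, and $f_N(S)=g(S)$.

\step4{The energy}
Outside $S$ we have $|Df_N|\le C/(1-s)$ and $|f_N-g|\le C$, so \eqref{codim} gives the required bound there. On $S\cap\{s\le1-\eps\}$ we have $f_N=G\circ\Pi_\delta$, where
$$
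\Pi_\delta\bigl((1-s)a,z\bigr)=\bigl(y_\delta,(\delta+\vartheta(y_\delta))z\bigr),\qquad y_\delta=(1-\delta s)a .
$$
We consider $\Pi_\delta$, also for $\delta=0$, on all of $S\cap\{s<1\}$. As $\delta\to0$, we have $\Pi_\delta\to\Pi_0$ and $D\Pi_\delta\to D\Pi_0$ a.e., with $|D\Pi_\delta|\le C/(1-s)$. The map $G$ is smooth and does not depend on $\delta$. By dominated convergence,
$$
\int_S|D(G\circ\Pi_\delta)|^m\to\int_S|D(G\circ\Pi_0)|^m .
$$
By Step 2, $G\circ\Pi_0(x)=F_1(a)+(0,\vartheta(a)Lz)$. Hence \eqref{coord} and (iv) yield
$$
\int_S|D(G\circ\Pi_0)|^m\le C\int_{K\cap S}\bigl(1+|D_KF_1|^m\bigr)\le CN^n .
$$
We fix $\delta$ so small that the same bound holds for $G\circ\Pi_\delta$. The remaining set $S\cap\{s>1-\eps\}$ contributes at most $C'\eps^{m+1}\eps^{-m}$, where $C'$ does not depend on $\eps$. Choosing $\eps$ small, we obtain (1).

\step5{The Jacobian}
Let $\gamma\ge16\eta$ and let $A_\gamma$ be the union, over all inner faces, of the parts of their lenses where $|a|\le1-\gamma$ and $|z|\le1-\gamma$. Then $|S\setminus A_\gamma|\le C\gamma N^n$. On $A_\gamma$ we have $\vartheta(y_\delta)\ge1-|a|-8\eta\ge\gamma/2$ and
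$$
J_{f_N}=\frac1q\Bigl(\frac{1-\delta s}{1-s}\Bigr)^m\bigl(\delta+\vartheta(y_\delta)\bigr)^{n-m}\in[C_\gamma^{-1},C_\gamma].
$$
By \eqref{coord}, for each inner face $\sigma_l$ with image $\sigma'$,
$$
|f_N(A_\gamma\cap D_{\sigma_l})|\ge\frac1q\int_{|a|<1}\int_{|z|<1}(1-|a|)^{n-m}\,dz\,da-C\gamma=\frac{|D_{\sigma'}|}q-C\gamma .
$$
The lenses $D_{\sigma'}$ cover $g(S)$ up to a set of measure $CN^{n-1}$. Since $f_N$ is injective and $f_N(S)=g(S)$, summing over the faces gives $|f_N(S\setminus A_\gamma)|\le C\gamma N^n$.

The layers $18N\le|t|\le18N+2$ and their images have measure at most $CN^{n-1}$. Beyond them $J_{f_N}=\tilde Z'\approx1$. This proves (4). Finally, $f_N$ maps $A_\gamma\cap D_{\sigma_l}$ into $D_{\sigma'}$, so $|f_N-g|\le C$ on $A_\gamma$. Taking $\gamma=16/N$ we obtain (2). \qed

\end{document}
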